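\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathscr E}
\newcommand{\lr}{\underline\rho}
\title{The sharp bulk viscosity threshold for global strong solutions
of the two-dimensional self-gravitating Navier--Stokes--Poisson system}
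\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The growth of the bulk viscosity needed for large-data global
solvability is determined for the two-dimensional isothermal
Navier--Stokes--Poisson system with attractive force. If the bulk
viscosity grows at least linearly in the density, every strong solution
with positive initial density is global. No symmetry is assumed and the
mass is arbitrary, although the energy is unbounded below above the
critical mass $8\pi$. For $\lambda(\rho)=\rho^\beta$ with $1/2<\beta<1$,
smooth radial solutions without vacuum blow up in finite time at every
mass above $8\pi$. More generally, for monotone laws in this range,
collapse occurs whenever $\int^\infty\lambda(s)s^{-2}\ds$ converges.
This criterion is sharp for radial flows on the logarithmic scale.
At linear growth the collapse takes place in infinite time.
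\end{abstract}

\section{Introduction and main results}

This paper identifies the viscosity exponent at which large-data global
solvability begins for a two-dimensional system of Vaigant--Kazhikhov
type. Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected
domain. We consider the isothermal self-gravitating
Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{model}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
 \rho\dot u+\nabla\rho
 =\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u)-\rho\nabla\Phi,\\
 \Delta\Phi=\rho-\bar\rho,\qquad \bar\Phi=0,
\end{cases}
\end{equation}
with initial data $(\rho_0,u_0)$ and the slip and Neumann conditions
\begin{equation}\label{bc}
 u\cdot n=0,\qquad \curl u=0,\qquad \partial_n\Phi=0
 \qquad\text{on }\partial\Omega.
\end{equation}
The shear viscosity $\mu>0$ is constant, a bar denotes the mean over
$\Omega$, and $M=\int\rho\dd$ is the conserved mass. Our notation is
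\[
\begin{gathered}
 D_t=\partial_t+u\cdot\nabla,\qquad \dot u=D_tu,\qquad \sigma=\diver u,\\
 \omega=\curl u=\partial_2u_1-\partial_1u_2,\qquad
 \nabla^\perp=(\partial_2,-\partial_1).
\end{gathered}
\]

Without the Poisson force, and with $\lambda(\rho)=\rho^\beta$, large
solutions were shown to be global for $\beta>3$ by Vaigant and
Kazhikhov~\cite{VK}, for $\beta>4/3$ by Huang and Li~\cite{HL}, and for
$\beta>1$ by Fan, Jiang, Li, and Lv~\cite{FJLL,FJLLslip}. The value
$\beta=1$ has since been reached by Li, Liang, and Ye~\cite{LLY} on
$\R^2$ and by Fan, Huang, and Lei~\cite{FHL} on the torus. For a
heat-conducting model, Lei and Song~\cite{LS} allow
$\lambda\sim\rho/\log\log\rho$. For the repulsive NSP system, Du and
Zhao~\cite{DZ} treat $\beta>4/3$, while Han and Peng~\cite{HP} and Wang
and Zhang~\cite{WZ} treat growth $\rho(\log\rho)^\vartheta$ with
$\vartheta>1/2$. These are all sufficient conditions. Han and Peng point
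out in~\cite[Remark~1.6]{HP} that their argument does not locate a sharp
threshold.

With attraction and isothermal pressure, the mass $8\pi$ is critical,
as it is for the Keller--Segel system~\cite{JL,Nagai}. A density
concentrated at an interior point on a length scale $\ell$ has internal
plus gravitational energy
\[
 \Bigl(2M-\frac{M^2}{4\pi}\Bigr)\log\frac1\ell+O(1).
\]
For $M>8\pi$ the energy identity alone therefore gives no bound on the
dissipation, and the proofs just cited start from such a bound.
Breakdown above $8\pi$ in an inviscid model is studied by Chen, Huang,
and Liu~\cite{CHL}, and explicit collapsing solutions with linear
velocity are given by Yuen~\cite{Yuen}. We show that linear growth of
$\lambda$ prevents finite-time collapse at every mass and that
$\beta=1$ cannot be lowered. To our knowledge, this is the first
matching pair of global existence and blow-up results in the exponent
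$\beta$ for a planar NSP system.

\subsection{Bulk viscosity}

Set
\[
 h(s)=2\mu+\lambda(s),\qquad \kappa(s)=\frac{s}{h(s)},\qquad
 \theta(s)=\int_1^s\frac{h(z)}z\,\mathrm dz .
\]
Throughout the paper,
\begin{equation}\label{lambda}
 \lambda\in C([0,\infty))\cap C^\infty((0,\infty)),\qquad
 \lambda\ge0,\qquad s|\lambda'(s)|\le C_\lambda h(s).
\end{equation}
Global solvability without symmetry is proved under the condition
\begin{equation}\label{linear}
 h(s)\ge c_\lambda s\qquad(s>0).
\end{equation}
The results on radial flows assume instead that, for some
$\beta_0\in(1/2,1)$,
\begin{equation}\label{monotone}
 h\text{ and }\kappa\text{ are nondecreasing},\qquad
 h(s)\ge c_\lambda s^{\beta_0}\quad(s>0).
\end{equation}
The law $\lambda_0s^\beta$, $\lambda_0>0$, satisfies \eqref{linear} for
$\beta\ge1$ and \eqref{monotone} for $1/2<\beta\le1$.

\subsection{Global solutions}

The initial data satisfy
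\begin{equation}\label{data}
 \rho_0\in H^2,\quad \min_{\overline\Omega}\rho_0>0,\quad u_0\in H^2,
 \quad u_0\cdot n=\curl u_0=0\ \text{on }\partial\Omega.
\end{equation}
A strong solution on $[0,T]$ has positive density and
\begin{equation}\label{class}
 \rho\in C([0,T];H^2),\quad u\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad
 u_t\in L^2(0,T;H^1).
\end{equation}
Its maximal existence time is denoted by $T^*$; see Lemma~\ref{local}.

\begin{theorem}[Global strong solutions at every mass]\label{global}
Assume \eqref{lambda} and \eqref{linear}. For all data satisfying
\eqref{data}, the problem \eqref{model}--\eqref{bc} has a unique global
strong solution.
\end{theorem}

\subsection{Collapse}

In this subsection $\Omega$ is the unit disc. A flow is called radial if
$\rho=\rho(r,t)$ and $u=U(r,t)x/r$, where $r=|x|$. By uniqueness, radial
data produce radial solutions.

\begin{theorem}[Collapse above the critical mass]\label{collapse}
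Assume \eqref{lambda} and \eqref{monotone}, and let
$8\pi<M_1<M_0<M$. There are $R_*,C,c>0$, depending only on
$\mu,\lambda,M_1,M_0,M$, with the following property. Let $R_0\ge R_*$,
and let radial data of mass $M$ satisfy \eqref{data} and
\begin{equation}\label{concentrated}
 h(\rho_0)\diver u_0\le\rho_0\ \text{in }\Omega,\qquad
 \rho_0\ge2R_0\ \text{on the centered disc of mass }M_0.
\end{equation}
\begin{enumerate}
\item[(i)] If $\int_1^\infty\lambda(s)s^{-2}\ds<\infty$, then
\[
 T^*\le C\int_{\sqrt{R_0}}^\infty\frac{h(s)}{s^2}\ds<\infty,
 \qquad \limsup_{t\uparrow T^*}\|\rho(t)\|_{L^\infty}=\infty.
\]
\item[(ii)] If $T^*=\infty$, then
$\int_{\{|x|\le Ce^{-ct}\}}\rho(t)\dd\ge M_1$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

Condition \eqref{concentrated} holds for every sufficiently
concentrated radial gas released from rest. The next result shows that
the integral in (i) detects the correct power of the logarithm.

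\begin{theorem}[Radial solutions below linear growth]\label{radial}
Assume \eqref{lambda}, \eqref{monotone}, and
\begin{equation}\label{loglinear}
 h(s)\ge\frac{c_\lambda s}{\log(e+s)}\qquad(s>0).
\end{equation}
Then $T^*=\infty$ for all radial data satisfying \eqref{data}.
\end{theorem}

\begin{corollary}[Sharp thresholds]\label{sharp}
Let $\Omega$ be the unit disc, and fix $M>8\pi$ and $\lambda_0>0$.
\begin{enumerate}
\item[(i)] Let $\lambda(s)=\lambda_0s^\beta$ with $\beta>1/2$. All
strong solutions of mass $M$ are global if and only if $\beta\ge1$.
\item[(ii)] Let
$\lambda(s)=\lambda_0s[\log(e^{1+\vartheta}+s)]^{-\vartheta}$ with
$\vartheta\ge0$. All radial strong solutions of mass $M$ are global if
and only if $\vartheta\le1$.
\end{enumerate}
For $\beta=1$ and for $0\le\vartheta\le1$, the solutions in
Theorem~\ref{collapse} are global and concentrate at least the mass
$M_1$ at the origin as $t\to\infty$.
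\end{corollary}

\begin{remark}[Comparison with the repulsive system]
In~\cite{HP,WZ} the density is bounded uniformly in time and the flow
relaxes to equilibrium. By Corollary~\ref{sharp}, Theorem~\ref{global}
has no such strengthening. Its bounds must depend on the time interval.
\end{remark}

\begin{remark}[Scope and further questions]
The singularities found here are driven by gravity. They do not decide
whether $\beta=1$ is sharp for the uncoupled or repulsive equations with
pressure $\rho^\gamma$. We also do not treat initial vacuum, nonradial
flows under \eqref{loglinear}, or $\beta\le1/2$. In the last range
inertia is no longer small compared with the viscous stress in the core.
\end{remark}

\subsection{Outline of the proof}

For Theorem~\ref{global}, we first recover a dissipation bound. The
gravitational energy is controlled by $\int\rho\log\rho$. Under
\eqref{linear}, the derivative of this integral is bounded by the square
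root of the dissipation rate. We then estimate the effective viscous
flux in $L^\infty$ through one functional that combines the flux energy
and the acceleration. The differential identities for these two
quantities are those of~\cite{Hoff,HL,FJLL}, written for the modified
acceleration as in~\cite{DZ,HP}, with a tangential correction as
in~\cite{WZ}. Closing the density bound by an Osgood argument, despite
the loss of one logarithm, is the idea of~\cite{FHL,LLY}. A weight built
from the running maximum is also used in~\cite{FHL}. Here no higher
density moments or commutator estimates are needed.

For Theorem~\ref{collapse}, consider a core of density $R$ and
supercritical mass. The pressure exerted by gravity exceeds the thermal
pressure by a multiple of $R$, which suggests $h(R)R'/R\sim R$. The
difficulty is inertia, because kinetic energy opposes collapse in the
virial identity. Two estimates overcome it. A maximum principle bounds
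the flux from above, so no particle expands much faster than it would
under zero stress. In addition, after averaging over a time interval of
length $\delta$, inertia lowers the compression by at most
$C\delta^{-2}$, however large the velocity is. Together they allow a
comparison argument for the full system with inertia. The barrier is a
rescaled isothermal cylinder~\cite{Ostriker} that sheds a little mass as
it contracts. Subsolutions were used in a similar way for the parabolic
Keller--Segel system by J\"ager and Luckhaus~\cite{JL}.

Sections~\ref{sec:apriori} and~\ref{sec:strong} prove
Theorem~\ref{global}. Sections~\ref{sec:radial} and~\ref{sec:collapse}
contain the radial results.

\section{A priori estimates without symmetry}\label{sec:apriori}

\subsection{Energy and elliptic estimates}

Fix $T<\infty$ and consider a strong solution on $[0,S]$, $S\le T$.
In this section $C$ depends on $\Omega,\mu,\lambda$ and the data, and
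$C_T$ may also depend on $T$. Neither depends on $S$. Define
\[
 G=h(\rho)\sigma-\rho,\qquad a=\dot u+\nabla\Phi,\qquad
 D=\int(h(\rho)\sigma^2+\mu\omega^2)\dd .
\]
The momentum and continuity equations take the form
\begin{equation}\label{basic}
 \rho a=\nabla G+\mu\nabla^\perp\omega,\qquad
 D_t\theta(\rho)+\rho=-G.
\end{equation}
Since $\Omega$ is simply connected, fields tangent to $\partial\Omega$
satisfy the div--curl estimate
\begin{equation}\label{divcurl}
 \|v\|_{W^{j+1,p}}\le C(\|\diver v\|_{W^{j,p}}+\|\curl v\|_{W^{j,p}}),
 \qquad j=0,1,\quad p=2,4.
\end{equation}
In particular $\|u\|_{H^1}^2\le CD$. The Dirichlet problem
$\mu\Delta\omega=\curl(\rho a)$ and \eqref{basic} give, for the same
$j,p$,
\begin{equation}\label{elliptic}
 \|\nabla G\|_{W^{j,p}}+\|\omega\|_{W^{j+1,p}}\le C\|\rho a\|_{W^{j,p}}.
\end{equation}

\begin{lemma}[Finite dissipation]\label{energy}
Assume \eqref{loglinear}, which is implied by \eqref{linear}. Then
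\[
 \sup_{t\le S}\int\rho\bigl(|u|^2+\log(e+\rho)\bigr)\dd
 +\int_0^SD\dt\le C_T .
\]
\end{lemma}

\begin{proof}
The continuity and Poisson equations give
\[
 \frac{\mathrm d}{\mathrm dt}\int\rho\log\rho\dd=-\int\rho\sigma\dd,
 \qquad
 \frac12\frac{\mathrm d}{\mathrm dt}\|\nabla\Phi\|_{L^2}^2
 =-\int\rho u\cdot\nabla\Phi\dd .
\]
Multiplying the momentum equation by $u$, we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\int\Bigl(\frac12\rho|u|^2+\rho\log\rho
 -\frac12|\nabla\Phi|^2\Bigr)\dd+D=0 .
\]
Let $N=1+|\Omega|+\int\rho\log\rho\dd\ge1$, so that
$\int\rho\log(e+\rho)\dd\le CN$. The Neumann Green function is bounded
by $C(1+|\log|x-x'||)$. Apply the inequality $sz\le s\log s+e^z$ with
$s=\rho(x')$ and $z=|\log|x-x'||$. It yields
$\|\Phi\|_{L^\infty}\le CN$, whence
$\|\nabla\Phi\|_{L^2}^2=-\int\rho\Phi\dd\le CN$. Thus
\begin{equation}\label{energyN}
 \int\rho|u|^2(t)\dd+\int_0^tD\ds\le CN(t).
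\end{equation}
On the other hand, \eqref{loglinear} gives
\[
 N'\le\Bigl(\int\frac{\rho^2}{h(\rho)}\dd\Bigr)^{1/2}D^{1/2}
 \le CN^{1/2}D^{1/2}\le\eps D+C_\eps N .
\]
Integrate, insert \eqref{energyN}, and take $\eps$ small. Then
$N(t)\le C+C\int_0^tN\ds$, and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Flux and acceleration estimates}

For the rest of this section assume \eqref{linear}. Let $\Lambda_0\ge e$
be a constant to be chosen; $C$ and $C_T$ are independent of it until it
is fixed. Put
\[
\begin{gathered}
 \Lambda(t)=\Lambda_0+\sup_{s\le t}\|\theta(\rho(s))_+\|_{L^\infty},\\
 \E=e+\int\Bigl(\frac{G^2}{h(\rho)}+\mu\omega^2\Bigr)\dd,\qquad
 A=\int\rho|a|^2\dd .
\end{gathered}
\]
The function $\Lambda$ is nondecreasing and absolutely continuous. By
\eqref{lambda}, $\theta(s)\ge\int_{s/2}^sh(z)z^{-1}\mathrm dz\ge ch(s)$
for $s\ge2$. Hence
\begin{equation}\label{coeff}
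 \rho\le Ch(\rho)\le C\Lambda,\qquad
 \Bigl|\frac G{h(\rho)}-\sigma\Bigr|\le C .
\end{equation}
Because $\int\rho^2/h\le CM$, we have $\E\asymp1+D$. Lemma~\ref{energy}
and \eqref{elliptic} now give
\begin{equation}\label{Ebounds}
\begin{gathered}
 \int_0^S\E\dt\le C_T,\qquad \|u\|_{H^1}^2\le C\E,\qquad
 \|G\|_{L^2}^2\le C\Lambda\E,\\
 \|\nabla G\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2\le C\Lambda A .
\end{gathered}
\end{equation}
We shall use the pointwise identities
\begin{equation}\label{identities}
\begin{aligned}
 \diver a&=\frac{D_tG+\rho\lambda'\sigma^2-\rho\sigma}{h}
           +\tr((\nabla u)^2)+\rho-\bar\rho,\\
 \curl a&=D_t\omega+\omega\sigma .
\end{aligned}
\end{equation}
They follow from $\diver\dot u=D_t\sigma+\tr((\nabla u)^2)$ and
$D_t\rho=-\rho\sigma$, and do not require \eqref{linear}.

Extend $n$ smoothly to $\overline\Omega$. Differentiating $u\cdot n=0$
along the boundary shows that $a\cdot n=-u\cdot(u\cdot\nabla n)$ there.
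Consequently the field
\[
 b=a+w,\qquad w=\bigl(u\cdot(u\cdot\nabla n)\bigr)n,
\]
is tangent to $\partial\Omega$. Set
\[
 Z=\int\rho|b|^2\dd+\E^2,\qquad X=\frac{\|b\|_{H^1}^2}{Z}.
\]
Since $\int\rho|w|^2\dd\le C\Lambda\E^2$,
\begin{equation}\label{AZ}
 A\le C\Lambda Z,\qquad Z\le2A+C\Lambda\E^2 .
\end{equation}

\begin{lemma}[Flux energy]\label{fluxenergy}
One has
\[
 (\log\E)'+\frac A\E\le C\|G\|_{L^\infty}+C\Lambda\E .
\]
\end{lemma}

\begin{proof}
Multiply the first equation of \eqref{basic} by $2a$, integrate by
parts, and use \eqref{identities}. The result is
\[
\begin{aligned}
 \E'+2A={}&\int\Bigl(1+\frac{\rho\lambda'}h\Bigr)\frac{G^2}h\sigma\dd
 -2\int G\Bigl(\frac{\rho\lambda'\sigma^2-\rho\sigma}h
               +\tr((\nabla u)^2)+\rho-\bar\rho\Bigr)\dd\\
 &-\mu\int\omega^2\sigma\dd
  -2\int_{\partial\Omega}G\,u\cdot(u\cdot\nabla n)\ds .
\end{aligned}
\]
By \eqref{lambda}, \eqref{coeff}, conservation of mass, and the trace
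theorem, each integral containing $G$ is at most
$C\|G\|_{L^\infty}\E$ in absolute value. The remaining one satisfies
\[
 \mu\Bigl|\int\omega^2\sigma\dd\Bigr|
 \le C\|\omega\|_{L^2}\|\nabla\omega\|_{L^2}\|\sigma\|_{L^2}
 \le C\sqrt{\Lambda A}\,\E\le A+C\Lambda\E^2 .
\]
Divide by $\E$.
\end{proof}

\begin{lemma}[Acceleration]\label{acceleration}
There is $c_0>0$ such that
\[
 (\log Z)'+c_0X\le C\|G\|_{L^\infty}+C\Lambda^7\E .
\]
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\mathsf S=GI+\mu\omega J$, so that $\rho a_i=\partial_j\mathsf S_{ij}$.
Applying $\partial_t+\diver(u\,\cdot)$ gives
\[
 \rho D_tb=\diver\Sigma+\rho D_tw,\qquad
 \Sigma_{ij}=D_t\mathsf S_{ij}+\sigma\mathsf S_{ij}
             -\mathsf S_{ik}\partial_ku_j .
\]
On $\partial\Omega$ we have $\omega=D_t\omega=0$ and $b\cdot n=0$.
Therefore
\[
 b_i\Sigma_{ij}n_j=-G\,(b\cdot\nabla u)\cdot n=G\,u\cdot(b\cdot\nabla n)
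 \qquad\text{on }\partial\Omega .
\]
Testing by $b$, which in the class \eqref{class} is justified by the
usual regularization in time, we find
\begin{equation}\label{btest}
 \frac12\frac{\mathrm d}{\mathrm dt}\int\rho|b|^2\dd
 +\int\Sigma_{ij}\partial_jb_i\dd
 =\int_{\partial\Omega}G\,u\cdot(b\cdot\nabla n)\ds
  +\int\rho\,b\cdot D_tw\dd .
\end{equation}

By \eqref{identities}, \eqref{coeff}, and
$|\nabla w|\le C(|u|^2+|\nabla u|^2)$,
\[
 \Sigma=h(\diver b)I+\mu(\curl b)J+\mathcal Q,\qquad
 |\mathcal Q|\le C\Lambda^2(1+|u|^2+|\nabla u|^2).
\]
The first two terms contribute at least $c\|b\|_{H^1}^2$ to the left
side of \eqref{btest}, by \eqref{divcurl}. Ladyzhenskaya's inequality,
\eqref{Ebounds}, and \eqref{AZ} give
\[
 \|u\|_{W^{1,4}}^4\le C(1+\|G\|_{L^4}^4+\|\omega\|_{L^4}^4)
 \le C\Lambda^2\E(A+\E)\le C\Lambda^3\E Z .
\]
Hence $\|\mathcal Q\|_{L^2}^2\le C\Lambda^7\E Z$. The boundary integral
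is bounded by
\[
 C\|G\|_{H^1}\|u\|_{H^1}\|b\|_{H^1}\le C\Lambda\sqrt{\E Z}\,\|b\|_{H^1}.
\]
Finally, $|D_tw|\le C|u|(|b|+|\nabla\Phi|+|u|^2)$ and
$\|\nabla\Phi\|_{L^4}\le C\Lambda$, so
\[
 \Bigl|\int\rho\,b\cdot D_tw\dd\Bigr|
 \le C\sqrt{\Lambda\E Z}\,(\|b\|_{H^1}+\Lambda+\E).
\]
Since $\E\le\sqrt Z$, Young's inequality turns \eqref{btest} into
\[
 \frac{\mathrm d}{\mathrm dt}\int\rho|b|^2\dd+c_0\|b\|_{H^1}^2
 \le C\Lambda^7\E Z .
\]
Lemma~\ref{fluxenergy} gives
$(\E^2)'\le CZ(\|G\|_{L^\infty}+\Lambda\E)$. Add the two inequalities
and divide by $Z$.
\end{proof}

\subsection{Density bound}

\begin{lemma}[Supremum of the flux]\label{supflux}
At almost every time at which $\log Z\le\Lambda^8$,
\[
 \|G\|_{L^\infty}\le C\sqrt{\Lambda\log\Lambda}\,(\sqrt A+\E)
 +C\Lambda^{-7}\Bigl(\frac A\E+X\Bigr).
\]
\end{lemma}

\begin{proof}
We use the following form of the Brezis--Gallou\"et
inequality~\cite{BG}: for $k_1>0$ and $k_2\ge ek_1$,
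\begin{equation}\label{BG}
 \|f\|_{L^\infty}\le C\Bigl(k_1\|f\|_{L^2}
 +\sqrt{\log(k_2/k_1)}\,\|f\|_{H^1}+k_2^{-1/2}\|f\|_{W^{1,4}}\Bigr).
\end{equation}
To prove it, extend $f$ to $\R^2$ and cut it smoothly at the frequencies
$k_1$ and $k_2$. The first two pieces are estimated by Cauchy--Schwarz
in frequency, and the third by the embedding $W^{1,4}\subset C^{1/2}$.

For $p\ge4$ we have $\|\rho b\|_{L^2}\le C\Lambda\sqrt Z$ and
$\|\rho b\|_{L^p}\le C\Lambda\sqrt p\,\sqrt{ZX}$, with $C$ independent
of $p$. Interpolation gives
\[
 \|\rho b\|_{L^4}\le C\Lambda\sqrt p\,\sqrt Z\,X^{\frac14+\frac1{2(p-2)}}.
\]
Take $p=3+\log(e+X)$. Since
$\|G\|_{L^2}+\|\rho w\|_{L^4}\le C\Lambda\E\le C\Lambda\sqrt Z$,
estimate \eqref{elliptic} yields
\[
 \|G\|_{W^{1,4}}\le C\Lambda\sqrt Z\,(e+X)^{1/4}\sqrt{\log(e+X)} .
\]
Let $W=Z/\E$, so that $e\le\sqrt Z\le W\le Z$. Then
\[
 e+X\le W(1+X/W),\qquad \log(e+X)\le\Lambda^8(1+X/W),
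\]
and therefore
\[
 \|G\|_{W^{1,4}}\le C\Lambda^5W^{1/4}(W+X).
\]
Apply \eqref{BG} with $k_1=\Lambda^{-1/2}\sqrt W$ and
$k_2=\Lambda^{24}\sqrt W$. By \eqref{Ebounds},
\[
 \|G\|_{L^\infty}\le C\sqrt Z+C\sqrt{\Lambda\log\Lambda}\,\sqrt{A+\E}
 +C\Lambda^{-7}(W+X).
\]
The second inequality in \eqref{AZ} now gives the assertion.
\end{proof}

\begin{proposition}[Finite-time bounds]\label{bounds}
Under \eqref{lambda} and \eqref{linear},
\[
 \sup_{t\le S}\bigl(\|\rho\|_{L^\infty}+\|\rho^{-1}\|_{L^\infty}+Z\bigr)
 +\int_0^S\bigl(\|G\|_{L^\infty}+\|b\|_{H^1}^2\bigr)\dt\le C_T .
\]
\end{proposition}

\begin{proof}
Define
\[
 \mathcal Y=\log\E+\Lambda^{-6}\log Z .
\]
The derivative of the weight $\Lambda^{-6}$ has a favorable sign.
Lemmas~\ref{fluxenergy} and~\ref{acceleration} thus give
\[
 \mathcal Y'+\frac A\E+c_0\Lambda^{-6}X\le C\|G\|_{L^\infty}+C\Lambda\E .
\]
Take $\Lambda_0$ so large that $\log Z(0)<\Lambda_0^8$, and let $[0,t_*]$
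be the largest interval on which $\log Z\le\Lambda^8$. On this interval
insert Lemma~\ref{supflux} and use Young's inequality. If $\Lambda_0$ is
large, the terms with the factor $\Lambda^{-7}$ are absorbed, and
\begin{equation}\label{closed}
 \mathcal Y'+\|G\|_{L^\infty}+\frac{c_0}2\Lambda^{-6}X
 \le C\E\Lambda\log\Lambda .
\end{equation}
We have $\mathcal Y(0)\le C$, and $\Lambda$ is nondecreasing. By
\eqref{Ebounds}, it follows that
\[
 \log Z\le\Lambda^6\mathcal Y\le C_T\Lambda^7\log\Lambda
 \qquad\text{on }[0,t_*].
\]
Fix $\Lambda_0$, depending on $T$, so that the right side is at most
$\Lambda^8/2$. Then $t_*=S$ by continuity.

By \eqref{basic}, $D_t\theta(\rho)\le\|G\|_{L^\infty}$. Integrating along
trajectories and using \eqref{closed}, we get
\[
 \Lambda(t)\le F(t):=C_T+C\int_0^t\E\Lambda\log\Lambda\ds .
\]
Thus $(\log\log F)'\le C\E$, and $\Lambda\le C_T$. This bounds $\rho$
and $Z$, and \eqref{closed} bounds the two time integrals. Lastly,
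$D_t\theta(\rho)\ge-C_T-\|G\|_{L^\infty}$ and $\theta(0+)=-\infty$ give
the lower bound for $\rho$.
\end{proof}

\section{Strong solutions and continuation}\label{sec:strong}

We rely on the standard local theory for positive densities.

\begin{lemma}[Local solutions]\label{local}
Assume \eqref{lambda} and \eqref{data}. The problem
\eqref{model}--\eqref{bc} has a unique strong solution on an interval
$[0,T_0]$. For fixed $\Omega,\mu,\lambda$, the time $T_0>0$ depends only
on upper bounds for $\|\rho_0\|_{H^2}$, $\|u_0\|_{H^2}$, and
$\|\rho_0^{-1}\|_{L^\infty}$.
\end{lemma}

This is obtained by the transport--parabolic iteration going back to
Solonnikov~\cite{Sol}. See~\cite{FLL} for the conditions \eqref{bc},
and~\cite{DZ} and~\cite[Lemma~3.3]{HP} for the Poisson force. These
papers have pressure $\rho^\gamma$ with $\gamma>1$ and, where present, a
repulsive force. Neither choice enters the local construction. It uses
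the smoothness of the coefficients on compact subsets of $(0,\infty)$
and norm estimates for $\rho\mapsto\rho\nabla\Phi$, which do not depend
on the sign of the force.

\begin{proposition}[Continuation]\label{continuation}
Assume \eqref{lambda}. If \eqref{linear} holds, or if $\rho$ is bounded
on $\Omega\times[0,T^*)$, then $T^*=\infty$.
\end{proposition}

\begin{proof}
Suppose that $T^*<\infty$. Section~\ref{sec:apriori} uses \eqref{linear}
only on the range of $\rho$, where it is automatic if $\rho$ is bounded.
In both cases Proposition~\ref{bounds} applies with $T=T^*$. All
constants below are uniform on $[0,T^*)$.

The bounds on $\rho$ and $Z$, together with
\eqref{divcurl}--\eqref{elliptic}, show that $G,\omega$ are bounded in
$H^1$ and $u$ in $W^{1,4}$. Thus $w$ is bounded in $H^1$ and
$a\in L^2(0,T^*;H^1)$. Consequently
\[
 g:=e+\|G\|_{W^{1,4}}+\|\omega\|_{W^{1,4}}\in L^2(0,T^*).
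\]
Write $\theta=\theta(\rho)$ and $f=e+\|\nabla\theta\|_{L^4}$. From
$\sigma=(G+\rho)/h$ and \eqref{divcurl} we obtain
$\|u\|_{W^{2,4}}\le Cgf$. The logarithmic div--curl inequality for
fields satisfying \eqref{bc} (see~\cite{Kato,CL}) states that
\[
 \|\nabla u\|_{L^\infty}\le C(1+\|\sigma\|_{L^\infty}+\|\omega\|_{L^\infty})
 \log(e+\|u\|_{W^{2,4}}).
\]
Its right side is at most $Cg\log(gf)$. Differentiating the second
equation of \eqref{basic} once in space gives
\[
 f'\le C(1+\|\nabla u\|_{L^\infty})f+Cg\le Cgf\log(gf).
\]
By Gronwall's inequality for $\log f$, the function $f$ is bounded. Hence
$u\in L^2(0,T^*;W^{2,4})$. Moreover,
$\|\nabla\sigma\|_{L^2}\le C(\|\nabla G\|_{L^2}+(1+\|G\|_{L^4})f)$, so
$u$ is bounded in $H^2$.

Next, \eqref{elliptic} gives
$\|\nabla^2G\|_{L^2}\le C\|\rho a\|_{H^1}\le C\|a\|_{H^1}$. A second
differentiation of the equation for $\theta$ yields
\[
 \frac{\mathrm d}{\mathrm dt}\|\nabla^2\theta\|_{L^2}
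 \le C(1+\|\nabla u\|_{L^\infty})\|\nabla^2\theta\|_{L^2}
 +C(1+\|u\|_{W^{2,4}}+\|a\|_{H^1}).
\]
Therefore $\rho$ is bounded in $H^2$. Lemma~\ref{local}, applied at a
time close to $T^*$, extends the solution beyond $T^*$, a contradiction.
\end{proof}

Theorem~\ref{global} follows from Lemma~\ref{local} and
Proposition~\ref{continuation}.

\section{Radial a priori estimates}\label{sec:radial}

From now on $\Omega$ is the unit disc, the solution is radial, and
\eqref{lambda} and \eqref{monotone} hold. In particular,
\begin{equation}\label{monocons}
 0\le s\lambda'(s)\le h(s),\qquad h(2s)\le2h(s),\qquad
 \kappa(s)\le Cs^{1-\beta_0}.
\end{equation}

\subsection{An upper bound for the flux}

\begin{lemma}[Maximum principle]\label{maximum}
There is $k_0>0$, depending only on $\mu,\lambda,M$, with the following
property. If $k\ge k_0$ and $G(\cdot,0)\le k$, then $G\le k$ on
$\Omega\times[0,T^*)$.
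\end{lemma}

\begin{proof}
Here $\omega=0$, so $a=\rho^{-1}\nabla G$. Also $u=0$ on
$\partial\Omega$, so $a\cdot n=0$ there. By \eqref{identities},
\[
 \frac1hD_tG-\diver\Bigl(\frac{\nabla G}\rho\Bigr)=\mathcal F,\qquad
 \mathcal F=\kappa(\rho)\sigma-\frac{\rho\lambda'}h\sigma^2
 -\tr((\nabla u)^2)-\rho+\bar\rho .
\]
For a radial field, $\tr((\nabla u)^2)=U_r^2+U^2/r^2\ge\sigma^2/2$.
Since $\beta_0>1/2$, \eqref{monocons} gives
$\kappa(\rho)^2\le\rho/2+C$. Thus
\[
 \mathcal F\le\kappa(\rho)^2-\frac{\sigma^2}4-\rho+\bar\rho
 \le C_*-\frac\rho2-\frac{\sigma^2}4
\]
with $C_*=C_*(\mu,\lambda,M)$. Set $k_0=2\sqrt{C_*}\,h(2C_*)$. At a point
where $G\ge k_0$, either $\rho\ge2C_*$ or
$\sigma=(G+\rho)/h\ge2\sqrt{C_*}$. In both cases $\mathcal F\le0$.
Testing the equation by $(G-k)_+$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\int\frac{(G-k)_+^2}h\dd
 \le\int\Bigl(1+\frac{\rho\lambda'}h\Bigr)\sigma\frac{(G-k)_+^2}h\dd
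 \le2\|\sigma\|_{L^\infty}\int\frac{(G-k)_+^2}h\dd .
\]
By \eqref{class}, $\|\sigma\|_{L^\infty}$ is locally integrable on
$[0,T^*)$. Gronwall's inequality proves the claim.
\end{proof}

\subsection{Time-averaged compression}

Introduce the mass coordinate
\[
 y=\int_0^r\rho(s,t)s\ds\in[0,Y],\qquad Y=\frac M{2\pi}.
\]
All functions are now regarded as functions of $(y,t)$, so $\partial_t$
is the material derivative. The Poisson equation gives $\Phi_r=y/r-Yr$,
and \eqref{model} becomes
\begin{equation}\label{lagrange}
 r^2=2\int_0^y\frac{\mathrm dy'}\rho,\qquad r_t=U,\qquad
 U_t=rG_y-\frac yr+Yr,\qquad \theta(\rho)_t+\rho=-G .
\end{equation}
If $G\le k$, the last equation implies
\begin{equation}\label{expansion}
 (\log\rho)_t\ge-\kappa(\rho)-\frac k{2\mu}.
\end{equation}
Define
\[
 q=\frac Ur,\qquad \xi(y,t)=\int_y^Yq\dy',\qquad
 p(y,t)=\int_y^Y\frac{y'}{r^2}\dy' .
\]
The function $p$ is the weight of the gas lying outside the particle
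$y$. From \eqref{lagrange} we have $q_t+q^2=G_y-y/r^2+Y$. Integration
over $(y,Y)$ gives
\begin{equation}\label{representation}
 -G(y,t)=\xi_t+\int_y^Yq^2\dy'+p-G(Y,t)-Y(Y-y).
\end{equation}

\begin{lemma}[Compression on a time interval]\label{averaged}
Suppose that $G\le k$ with $k\ge0$. Let $0<\eps<1/2$, and let
$I=[t_0,t_1]\subset[0,T^*)$ have length $\delta>0$. For every
$y\in[0,Y]$,
\[
 \theta(\rho(y,t_1))-\theta(\rho(y,t_0))
 \ge\delta\Bigl[(1-2\eps)\min_Ip(y,\cdot)-\max_I\rho(y,\cdot)
 -2k-Y^2-\frac{2Y}{\eps\delta^2}\Bigr].
\]
\end{lemma}

\begin{proof}
By continuity we may assume $y>0$. Cauchy--Schwarz gives
$\xi^2\le Y\int_y^Yq^2\dy'$, so \eqref{representation} implies
\[
 -G\ge\xi_t+\frac{\xi^2}Y+p-k-Y^2 .
\]
Let $\varphi$ vanish at the endpoints of $I$, equal one on
$[t_0+\eps\delta,t_1-\eps\delta]$, and be linear in between. Then
\[
 \int_I\varphi^2\Bigl(\xi_t+\frac{\xi^2}Y\Bigr)\dt
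 =\int_I\Bigl(\frac{\varphi^2\xi^2}Y-2\varphi\varphi'\xi\Bigr)\dt
 \ge-Y\int_I(\varphi')^2\dt=-\frac{2Y}{\eps\delta}.
\]
Also $p\ge0$ and $-(1-\varphi^2)G\ge-k$. Hence
\[
 -\int_IG\dt\ge(1-2\eps)\delta\min_Ip-(2k+Y^2)\delta-\frac{2Y}{\eps\delta}.
\]
Integrate the last equation of \eqref{lagrange} over $I$ to conclude.
\end{proof}

\section{Collapse and critical growth}\label{sec:collapse}

\subsection{A contracting barrier}

Assume the hypotheses of Theorem~\ref{collapse}. By
\eqref{concentrated}, $G(\cdot,0)\le0$, so $G\le k:=k_0$ by
Lemma~\ref{maximum}. Put $Y_i=M_i/(2\pi)$ for $i=0,1$; thus
$4<Y_1<Y_0<Y$. Choose $\eps,\alpha\in(0,1/4)$ and $\zeta$ such that
\begin{equation}\label{parameters}
 (1-2\eps)\frac{Y_1}4\ge1+3\eps,\qquad
 1-\beta_0<\zeta<\frac12-\alpha .
\end{equation}
Next set $c_1=\eps/4$ and choose $c_2\in(0,1/2)$ so small that
\begin{equation}\label{c2}
 c_1\Bigl(\frac\alpha{Y_0c_2}-1\Bigr)>1+\frac k{2\mu\kappa(1)} .
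\end{equation}
Let $R$ solve
\begin{equation}\label{ODE}
 R'=c_1R\,\kappa(c_2^2R^{1-2\alpha}),\qquad R(0)=R_0,
\end{equation}
on its maximal interval $[0,T_R)$. Define
\[
 m(t)=Y_1+R(t)^{-\alpha},\qquad \eta(y,t)=1-\frac y{m(t)},\qquad
 \lr(y,t)=R(t)\eta(y,t)^2
\]
for $0\le y\le m(t)$. We always take $R_*$ so large that $m\le Y_0$ and
$c_2^2R^{1-2\alpha}\ge\sqrt R\ge1$. The functions $m$ and $\eta$ are
nonincreasing in time, and where $\eta>0$,
\begin{equation}\label{barrier-rate}
 (\log\lr)_t=\frac{R'}R
 \Bigl(1-\frac{2\alpha R^{-\alpha}(1-\eta)}{m\eta}\Bigr).
\end{equation}

\begin{lemma}[Weight of the barrier]\label{weight}
If $\rho\ge\lr$ on $[0,m(t)]$ at some time $t$, then
$p\ge(Y_1/4)\lr$ on this interval at the same time.
\end{lemma}

\begin{proof}
For $y<m$, the first formula in \eqref{lagrange} gives
\[
 r^2\le\frac2R\int_0^y\eta^{-2}\dy'=\frac{2y}{R\eta}.
\]
Therefore
$p\ge\frac R2\int_y^m\eta\dy'=\frac m4R\eta^2\ge\frac{Y_1}4\lr$.
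\end{proof}

\begin{proposition}[Comparison]\label{comparison}
If $R_*$ is sufficiently large, then $\rho(y,t)>\lr(y,t)$ for
$0\le y\le m(t)$ and $0\le t<\min\{T^*,T_R\}$.
\end{proposition}

\begin{proof}
Initially $\rho\ge2R_0\ge2\lr$. If the assertion fails, there are a first
time $t_1>0$ and a point $y$ at which $\rho=\lr$. Since $\rho>0$, we have
$\eta(y,t_1)>0$. We keep this $y$ fixed and write $R_1=R(t_1)$.

\paragraph{Contact near the edge.}
Suppose that $\eta(y,t_1)\le c_2R_1^{-\alpha}$, and put
$\kappa_1=\kappa(c_2^2R_1^{1-2\alpha})\ge\kappa(1)$. At $(y,t_1)$ we have
$1-\eta\ge1/2$ and $\rho=\lr\le c_2^2R_1^{1-2\alpha}$. By
\eqref{c2}--\eqref{barrier-rate} and the monotonicity of $\kappa$,
\[
 (\log\lr)_t\le-c_1\Bigl(\frac\alpha{Y_0c_2}-1\Bigr)\kappa_1
 <-\kappa_1-\frac k{2\mu}\le-\kappa(\rho)-\frac k{2\mu}.
\]
The strict inequality between the outer terms persists for $t$ near
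$t_1$. By \eqref{expansion}, $\log(\rho/\lr)$ is then increasing near
$t_1$. This is impossible, since it is positive before $t_1$ and zero
at $t_1$.

\paragraph{Contact in the core.}
Suppose now that $\eta(y,t_1)>c_2R_1^{-\alpha}$. Set
\[
 \varrho=\rho(y,t_1)\in[c_2^2R_1^{1-2\alpha},R_1],\qquad
 \delta=R_1^{-\zeta},\qquad I=[\max\{0,t_1-\delta\},t_1].
\]
Below, $o(1)$ denotes a quantity that tends to zero as $R_*\to\infty$,
uniformly in $y$, $t_1$, and the solution. By \eqref{monocons} and
\eqref{parameters},
\begin{equation}\label{scales}
 \delta\bigl(1+\kappa(2R_1)\bigr)=o(1),\qquad
 1+\delta^{-2}=o(1)\varrho .
\end{equation}
On $I$ we have $R'/R\le\kappa(R_1)$, so $R=(1+o(1))R_1$. Also
$\eta(y,\cdot)\ge c_2R_1^{-\alpha}$ on $I$. Thus \eqref{barrier-rate}
gives $|(\log\lr)_t|\le C\kappa(R_1)$, and
\begin{equation}\label{frozen}
 \lr(y,t)=(1+o(1))\varrho,\qquad t\in I .
\end{equation}

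We claim that
\begin{equation}\label{trapped}
 \rho(y,t)<(1+\eps)\varrho,\qquad t\in I .
\end{equation}
Otherwise there is a last time $s\in I$ with
$\rho(y,s)=(1+\eps)\varrho$. On $[s,t_1]$ we have $\rho\le2R_1$, so
\eqref{expansion} gives
\[
 \log(1+\eps)\le\delta\Bigl(\kappa(2R_1)+\frac k{2\mu}\Bigr)=o(1),
\]
which is false for large $R_*$. This proves \eqref{trapped}. Since
$\rho(y,0)\ge2\lr(y,0)$, \eqref{frozen} and \eqref{trapped} show that
$0\notin I$. Hence $I=[t_0,t_1]$ with $t_0=t_1-\delta$.

Lemma~\ref{weight} applies at all times up to $t_1$. Insert it into
Lemma~\ref{averaged} and use \eqref{parameters} and
\eqref{scales}--\eqref{trapped}. For large $R_*$,
\[
 \theta(\rho(y,t_1))-\theta(\rho(y,t_0))
 \ge\delta\varrho\bigl[(1+3\eps)-(1+\eps)-o(1)\bigr]\ge\eps\delta\varrho .
\]
On the other hand, $\rho=\lr$ at $t_1$ and $\rho\ge\lr$ at $t_0$. On $I$
we have $\lr\le2\varrho$ and $c_2^2R^{1-2\alpha}\le\varrho$. By
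\eqref{barrier-rate}, \eqref{ODE}, and \eqref{monocons},
\[
 \theta(\rho(y,t_1))-\theta(\rho(y,t_0))
 \le\int_Ih(\lr)\frac{R'}R\dt
 \le2c_1\delta\,h(\varrho)\kappa(\varrho)=\frac\eps2\delta\varrho .
\]
The two estimates contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collapse}]
The substitution $s=c_2^2R^{1-2\alpha}$ in \eqref{ODE} gives
\[
 T_R=\frac1{c_1(1-2\alpha)}\int_{c_2^2R_0^{1-2\alpha}}^\infty
 \frac{h(s)}{s^2}\ds
 \le C\int_{\sqrt{R_0}}^\infty\frac{h(s)}{s^2}\ds .
\]
By Proposition~\ref{comparison}, the density at the origin exceeds
$R(t)$, and $R(t)\to\infty$ as $t\uparrow T_R$. Hence $T^*\le T_R$. Under
the hypothesis of (i) this time is finite, and
Proposition~\ref{continuation} shows that the density is unbounded.

If $T^*=\infty$, then $T_R=\infty$ and $R(t)\ge e^{c_1\kappa(1)t}$. The
radius of the disc of mass $M_1$ is $r(Y_1,t)$, and
$\eta(Y_1,t)=R^{-\alpha}/m$. The bound for $r^2$ in the proof of
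Lemma~\ref{weight} gives $r(Y_1,t)^2\le2Y_0^2R(t)^{\alpha-1}$. This
proves (ii).
\end{proof}

\subsection{Global radial solutions}

\begin{proof}[Proof of Theorem~\ref{radial}]
Suppose that $T^*<\infty$. Constants may now depend on $T^*$ and the
data. Since $u(t)\in H^3$ for almost every $t$, we may shift the initial
time so that $G(\cdot,0)$ is bounded. Lemma~\ref{maximum} then gives
$G\le k$ for some $k$. Put
\[
 \rho^*(t)=\max\Bigl\{2,\ \sup_{s\le t}\|\rho(s)\|_{L^\infty}\Bigr\}.
\]
We bound the terms of \eqref{representation} from above.

By \eqref{loglinear}, $\sigma=(G+\rho)/h\le C\log\rho^*$. Since $q$ is
half the mean of $\sigma$ over the disc of radius $r$, it follows that
$\xi\le C\log\rho^*$. At time zero, $\xi=\int_r^1\rho U\,\mathrm dr'$ is
bounded. Moreover $|q|\le|\nabla u|$ and $r^2\ge2y/\rho^*$, so
\[
 \int_0^Yq^2\dy\le C\rho^*D,\qquad p\le\frac Y2\rho^* .
\]
For the boundary value, multiply the equation for $U$ by $r$ and
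integrate in $y$:
\[
 \frac{\mathrm d}{\mathrm dt}\int_0^YrU\dy
 =\int_0^YU^2\dy+G(Y,t)-\bar G-\frac{Y^2}2+Y\int_0^Yr^2\dy .
\]
Because $\kappa$ is nondecreasing, $h(\rho)\le C(1+\rho)$, and hence
$|\bar G|\le C(1+\sqrt D)$. Lemma~\ref{energy} therefore gives
$|\int_0^tG(Y,s)\ds|\le C$.

Now integrate $\theta(\rho)_t\le-G$ in time, using
\eqref{representation}, and take the supremum over $y$ and over earlier
times. We obtain
\[
 \theta(\rho^*(t))\le C+C\log\rho^*(t)+C\int_0^t\rho^*(1+D)\ds .
\]
By \eqref{loglinear}, $\theta(s)\ge cs/\log s$ for $s\ge2$. The
logarithmic term can thus be absorbed, and
$\Theta=e+\theta(\rho^*)$ satisfies $\rho^*\le C\Theta\log\Theta$.
Consequently
\[
 \Theta(t)\le C+C\int_0^t(1+D)\,\Theta\log\Theta\ds .
\]
Since $D\in L^1(0,T^*)$ by Lemma~\ref{energy}, $\Theta$ is bounded, as
in the proof of Proposition~\ref{bounds}. The density is then bounded,
contrary to Proposition~\ref{continuation}.
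\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
For every $M>8\pi$ there are smooth positive radial densities of mass
$M$ that satisfy \eqref{concentrated} with $u_0=0$. The power law
satisfies \eqref{linear} if $\beta\ge1$. If $1/2<\beta<1$, it satisfies
\eqref{monotone} and $\int_1^\infty\lambda(s)s^{-2}\ds<\infty$. Part (i)
follows from Theorems~\ref{global} and~\ref{collapse}.

For the laws in (ii), $\lambda$ is nondecreasing and $\lambda(s)/s$ is
nonincreasing, so \eqref{lambda} and \eqref{monotone} hold. Condition
\eqref{loglinear} holds if $\vartheta\le1$, and the integral converges
if $\vartheta>1$. Apply Theorems~\ref{radial} and~\ref{collapse}. The
last assertion is Theorem~\ref{collapse}(ii).
\end{proof}

\end{document}
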